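\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Risk}{\mathcal{L}}
\newcommand{\eRisk}{\widehat{\mathcal{L}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}

\begin{document}
\title{Optimistic rates with the sharp constant:\\ uniform convergence of interpolators under heavy tails}
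\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear regression with $n$ i.i.d.\ observations whose features typically have norm at most $R$. We prove that, simultaneously for all predictors $w$, the root mean squared error is at most $1+o(1)$ times the sum of its empirical counterpart and $R\|w\|/\sqrt n$. The leading constant is optimal, and it is the constant needed to explain benign overfitting by uniform convergence. Zhou, Sutherland and Srebro speculated that a bound of this form holds, and Koehler, Zhou, Sutherland and Srebro proved it for Gaussian data. We need only an $L^p$--$L^2$ condition on one-dimensional marginals, for some $p>2$; with no condition on the marginals the bound is false. The coordinates may be dependent, the model may be misspecified, and the dimension and covariance are arbitrary. The proof builds on the PAC-Bayesian analysis of truncated quadratic processes that Oliveira and Rico used for covariance estimation.
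\end{abstract}

\section{Introduction}\label{sec:intro}

Bounding the prediction error of a linear model by its training error and its norm is a basic problem in statistical learning. Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a random pair $(X,Y)\in\R^d\times\R$. For $w\in\R^d$, write
\[
\Risk(w):=\E(Y-\ip{w}{X})^2,\qquad \eRisk(w):=\frac1n\sum_{i=1}^n(Y_i-\ip{w}{X_i})^2 .
\]
This paper concerns the inequality
\begin{equation}\label{eq:goal}
\Risk(w)\le(1+o(1))\left(\sqrt{\eRisk(w)}+\frac{R\|w\|}{\sqrt n}\right)^2\quad\text{for all }w\in\R^d,
\end{equation}
where $R$ is a high-probability bound on $\|X\|$. Bounds of this shape are called \emph{optimistic rates}. For bounded data, Srebro, Sridharan and Tewari \cite{SST} proved one with a large numerical constant and a factor $\log^3n$ in front of $R^2\|w\|^2/n$.

The constant became important with the discovery of benign overfitting \cite{BLLT}, in which predictors that interpolate noisy data still approach the optimal risk $\sigma^2$. In that setting $R^2\|w\|^2/n$ tends to $\sigma^2$, and not to zero. Thus \eqref{eq:goal} proves consistency, while the same bound with any larger constant does not. This led Zhou, Sutherland and Srebro \cite{ZSS} to speculate that interpolators satisfy the bound with constant one. Koehler, Zhou, Sutherland and Srebro \cite{KZSS} confirmed this for Gaussian data, and the theory has since been developed at length \cite{ZKSS,ZKSSS,ZDKS}. Its proofs rest on the Gaussian minimax theorem. To our knowledge, the question has remained open for general feature distributions, even sub-Gaussian ones.

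We prove \eqref{eq:goal} under a weak moment condition. Our starting point is the work of Oliveira and Rico \cite{OR} on covariance estimation, where a truncated quadratic process is controlled through Gaussian smoothing and an entropic inequality. We show that a suitable choice of smoothing makes this method lose nothing in the leading constant.

\subsection{The main assumption}

The following condition is the only one we place on the marginals. Notation is collected in Section \ref{sec:prelim}.

\begin{assumption}[$L^p$--$L^2$ equivalence]\label{ass:main}
There are $p>2$ and $\kappa\ge1$ such that $\E\|X\|^p+\E|Y|^p<\infty$ and
\[
\E|Y-\ip{w}{X}|^p\le\kappa^p\,\Risk(w)^{p/2}\quad\text{for all }w\in\R^d .
\]
\end{assumption}

We note three features of this condition.
\begin{enumerate}
\item It is invariant under invertible linear changes of $X$, and under subtracting a linear function of $X$ from $Y$.
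\item It involves no independence, no centering and no model for $Y$ given $X$.
\item It does not require the quadratic forms $\ip{X}{AX}$ to concentrate.
\end{enumerate}
Hypercontractivity of the residuals is also assumed in the misspecified Gaussian theory of \cite{ZKSSS}, in addition to Gaussianity of $X$.

\subsection{The main result}

As in the Gaussian results, a low-dimensional part of the features may be left out of both norms. Taking $\Pi=I$ and $k=0$ below gives \eqref{eq:goal}.

\begin{theorem}[Main result; proof in \S\ref{sub:proofmain}]\label{thm:main}
There is an absolute constant $C$ with the following property. Make Assumption \ref{ass:main}, let $\varepsilon,\alpha\in(0,1)$, and put $Q:=(100\kappa/\varepsilon^2)^{2p/(p-2)}$. Let $\Pi$ be an orthogonal projection of $\R^d$ whose kernel has dimension $k$, and let $R>0$. Suppose that
\[
\Pb(\|\Pi X\|>R)\le\frac1Q\qquad\text{and}\qquad n\ge C\,Q^{16}\,(k+\log(2/\alpha)).
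\]
Then, with probability at least $1-\alpha$,
\[
(1-\varepsilon)\,\Risk(w)\le\left(\sqrt{\eRisk(w)}+\frac{R\,\|\Pi w\|}{\sqrt n}\right)^2\quad\text{for all }w\in\R^d .
\]
\end{theorem}

In particular, every interpolator with $\|w\|\le B$ has risk at most $B^2R^2/((1-\varepsilon)n)$. The required sample size depends neither on $d$ nor on the covariance of $X$. The statement is sharp in the following respects.

\begin{enumerate}
\item \emph{The constants cannot be lowered.} The bound is asymptotically an equality along the whole regularization path in the benign overfitting regime (Corollary \ref{cor:benign}). It is also an equality at the least squares estimator when $d$ is proportional to $n$ (Corollary \ref{cor:ols}).
\item \emph{Some condition on the marginals is needed.} Let $Y=0$, and let $X$ be uniform on the canonical basis of $\R^d$ with $d=\lceil 2n/\log n\rceil$, so that $R=1$. The number of unobserved basis vectors has mean $n^{1/2-o(1)}$ and variance at most its mean. With probability tending to one, some basis vector $w$ is therefore unobserved. It has $\eRisk(w)=0$ and $\Risk(w)=1/d$, so \eqref{eq:goal} fails by a factor of order $\log n$.
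\item \emph{In general $R^2$ cannot be replaced by $\E\|\Pi X\|^2$.} Counterexamples in which the norm does not concentrate are given in \cite{ZDKS}, following \cite{Shamir}.
\end{enumerate}

What is far from sharp is the speed at which $\varepsilon$ may tend to zero. For fixed $p$ and $\kappa$, our sample size condition allows only a small power of $(k+\log(2/\alpha))/n$. The Gaussian results have much better exponents, and we have not tried to optimize ours.

Theorem \ref{thm:main} comes from a matrix inequality, which needs no bound on the norm.

\begin{theorem}[Proof in \S\ref{sub:proofmatrix}]\label{thm:matrix}
There is an absolute constant $C$ with the following property. Let $Z_1,\dots,Z_n$ be independent copies of a random vector $Z\in\R^d$ with finite $\Sigma:=\E ZZ^\top$. Suppose that, for some $p>2$ and $\kappa\ge1$,
\[
\E|\ip{Z}{v}|^p\le\kappa^p\ip{v}{\Sigma v}^{p/2}\quad\text{for all }v\in\R^d .
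\]
Let $\Lambda\succeq0$ have a kernel of dimension $k$ and pseudoinverse $\Lambda^+$. Let $\delta\in(0,1/8]$, $\alpha\in(0,1)$ and $Q:=(\kappa/\delta)^{2p/(p-2)}$. If $n\ge C\,Q^{15}(k+\log(2/\alpha))$, then with probability at least $1-\alpha$,
\[
\frac1n\sum_{i=1}^nZ_iZ_i^\top+\frac{\Lambda}{n}\;\succeq\;\E\left[\frac{ZZ^\top}{1+\ip{Z}{\Lambda^+Z}}\right]-9\delta\,\Sigma .
\]
\end{theorem}

For $Z=(X,Y)$ and $\Lambda=\lambda(\Pi\oplus0)$ with $\lambda>0$, the conclusion gives
\begin{equation}\label{eq:weighted}
\E\left[\frac{(Y-\ip{w}{X})^2}{1+\|\Pi X\|^2/\lambda}\right]\le\eRisk(w)+\frac{\lambda\|\Pi w\|^2}{n}+9\delta\,\Risk(w)\quad\text{for all }w .
\end{equation}
The left side is the mean of a Moreau envelope of the square loss, as in \cite{ZKSSS}, except that the step size depends on the observation. This is the form that survives when the norm does not concentrate.

\begin{remark}[Trimming and contamination]
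For $1\le t\le n/2$, let $\eRisk_t(w)$ be $1/n$ times the sum of the $n-t$ smallest squared residuals. Apply Theorem \ref{thm:main} to each subsample of size $n-t$, with $\alpha/\binom nt$ in place of $\alpha$. If $n-t\ge CQ^{16}(k+t\log(en/t)+\log(2/\alpha))$, the conclusion then holds with $\eRisk_t$ in place of $\eRisk$ and $(1-\varepsilon)(1-t/n)$ in place of $1-\varepsilon$. Since $\eRisk_t$ is at most the training error on any sample obtained by altering $t$ observations, the bound tolerates adversarial contamination of $o(n)$ points.
\end{remark}

\subsection{Some details on earlier work on optimistic rates}

The results closest to Theorem \ref{thm:main} are Gaussian. In \cite{KZSS}, the bound for interpolators is proved for Gaussian features and a well-specified model with Gaussian noise. The paper \cite{ZKSS} extends it to predictors with positive training error. The papers \cite{ZKSSS,ZDKS} allow misspecification and other losses, and \cite{ZDKS} also has a weighted bound for certain Gaussian scale mixtures. These works cover norms and losses that we do not consider. For the square loss and the Euclidean norm, we remove Gaussianity altogether.

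Beyond Gaussian data, there are two other kinds of results. The first gives bounds up to unspecified constants. Examples include \cite{SST} and the analyses of ridge regression and minimum-norm interpolation in \cite{TB,CLvdG,LS}, several of which allow heavy tails. The second gives precise formulas for a particular estimator. A strong example is the theory of Cheng and Montanari \cite{CM} for ridge regression, which assumes independent coordinates or convex concentration. Neither kind yields a bound with constant one that is uniform over predictors.

Theorem \ref{thm:matrix} belongs to the study of lower tails of sample covariance matrices. Dimension-free bounds under a fourth moment condition, with suboptimal constants, were proved by Oliveira \cite{Ol}. Tropp \cite{Tropp} compares the least eigenvalue with that of a Gaussian model, which for Wishart matrices recovers the first-order term of the exact lower edge. For isotropic vectors, the exact edge was obtained by Yaskov \cite{Yaskov} and by Chafa\"i and Tikhomirov \cite{CT}, under conditions on the quadratic forms of all projections.

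\subsection{Our approach via Gaussian smoothing}

After a change of variables, Theorem \ref{thm:matrix} asserts that $I+\sum_iZ_iZ_i^\top-T$ is nearly positive semidefinite, where $T=n\,\E[ZZ^\top/(1+\|Z\|^2)]$. The argument has four steps.

\begin{enumerate}
\item Bound the truncated quadratic process by a PAC-Bayesian inequality with Gaussian smoothing. This gives the sharp constant when the number of observations is small compared with an effective dimension.
\item Add the observations one at a time, subtracting about $T/n$ at each step. Whenever the matrix becomes nearly singular in some direction, discard that direction.
\item Count the discarded directions. They form a small fraction of $n$, and on the remaining subspace the inverse $G$ satisfies $\ip{z}{Gz}\le(1+\delta)\|z\|^2$ for most $z$.
\item Split the sample into short blocks. Apply Step 1 to each block, with a prior built from the earlier blocks. This recovers the discarded directions.
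\end{enumerate}

\emph{Step 1} is where we use the idea of \cite{OR}. There, the truncated form $\ip{Z_i}{v}^2\wedge B$ is compared with its average over $\theta\sim\mathcal N(v,\gamma^2I)$. Isotropic smoothing adds noise to every training residual, and this costs a constant factor. We smooth instead with a covariance that shrinks in the directions of the sample. The entropy cost then contains a log-determinant, which Hadamard's inequality cancels against the normalization of our test function.

\emph{Steps 2 and 3} use a resolvent supermartingale. Following the resolvent through rank-one updates is the barrier method of \cite{BSS,SV}, and a martingale of resolvents also appears in \cite{CM}. Discarding directions keeps the resolvent bounded, which lets us avoid any concentration assumption on quadratic forms.

\emph{Step 4} is needed because Step 1 alone fails when $d$ is proportional to $n$, while Steps 2 and 3 alone leave exceptional directions.

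\subsection{Further background}

The PAC-Bayesian treatment of Gram matrices goes back to Audibert and Catoni \cite{AC}; see also \cite{Catoni,Ol}. Abdalla and Zhivotovskiy \cite{AZ} used it for covariance estimation in parallel with \cite{OR}, and \cite{ORT} treats robust estimation of moment tensors. The log-determinant in Step 1 is familiar from the method of mixtures for self-normalized sums \cite{APS}. Doubts about whether uniform convergence can explain interpolation were raised in \cite{NK}. The response in \cite{ZSS} was to study one-sided bounds such as \eqref{eq:goal}.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and records some linear algebra. Section \ref{sec:pac} proves the PAC-Bayesian inequality. Section \ref{sec:count} counts the discarded directions, and Section \ref{sec:blocks} recovers them. Section \ref{sec:final} proves Theorems \ref{thm:main} and \ref{thm:matrix}. The Appendix contains the two applications.

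\section{Some preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the semidefinite order. As usual, $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The vector $Z$ is always independent of the sample $Z_1,\dots,Z_n$. The symbols $\E_Z$ and $\Pb_Z$ denote integration over $Z$ alone, with the sample held fixed. We put $S_m:=\sum_{i\le m}Z_iZ_i^\top$. The letters $c$ and $C$ denote positive absolute constants. We use twice the elementary bound
\begin{equation}\label{eq:elem}
\frac1{1+a+b}\ge\frac1{1+a}-(1\wedge b)\qquad(a,b\ge0).
\end{equation}

\subsection{The entropic inequality}

For probability measures $\rho,\pi$ and a $\rho$-integrable function $f$, the variational formula for relative entropy gives
\begin{equation}\label{eq:DV}
\int f\,d\rho\le\KL(\rho|\pi)+\log\int e^f\,d\pi .
\end{equation}
If $\rho=\mathcal N(u,H)$ and $\pi=\mathcal N(0,N^{-1})$ are nondegenerate Gaussian measures on $\R^d$, then
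\begin{equation}\label{eq:KL}
2\,\KL(\rho|\pi)=\ip{u}{Nu}+\tr(NH)-d-\log\det(NH).
\end{equation}

\subsection{Inverses on subspaces}

Let $M$ be a symmetric matrix whose quadratic form is positive definite on a subspace $W$. We write $M^{[W]}$ for the inverse of the compression of $M$ to $W$, extended by zero on $W^\perp$. Equivalently,
\begin{equation}\label{eq:var}
\ip{h}{M^{[W]}h}=\max_{w\in W}\{2\ip{h}{w}-\ip{w}{Mw}\},
\end{equation}
with the maximum attained at $w=M^{[W]}h$. In particular, increasing $M$ decreases $M^{[W]}$.

\begin{lemma}\label{lem:algebra}
Let $M$ be positive definite on $W$.
\begin{enumerate}
\item[(i)] If $M-D$ is positive definite on $W$ and $A=(M-D)^{[W]}$, then
\[
\ip{h}{Ah}\le\ip{h}{M^{[W]}h}+\ip{Ah}{DAh}\quad\text{for all }h .
\]
\item[(ii)] If $A=M^{[W]}$, then $(M+zz^\top)^{[W]}=A-\dfrac{Azz^\top A}{1+\ip{z}{Az}}$.
\item[(iii)] If $M\succ0$, then $F:=M^{-1}-M^{[W]}$ is positive semidefinite, and for every $\Sigma\succeq0$,
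\[
\tr(\Sigma F)\le\codim(W)\,\|M^{-1/2}\Sigma M^{-1/2}\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $w=Ah$ in \eqref{eq:var} and note that $2\ip{h}{w}-\ip{w}{(M-D)w}=\ip{h}{Ah}$. Part (ii) is the Sherman--Morrison formula on $W$. For (iii), formula \eqref{eq:var} shows that $M^{1/2}M^{[W]}M^{1/2}$ is the orthogonal projection onto $M^{1/2}W$. Hence $M^{1/2}FM^{1/2}$ is an orthogonal projection of rank $\codim(W)$.
\end{proof}

\section{The truncated process, and a warm-up}\label{sec:pac}

The result of this section needs only second moments. For $G\succeq0$ and an integer $b\ge1$, let $\tau_b(G)$ be the sum of the $b$ largest eigenvalues of $\Sigma^{1/2}G\Sigma^{1/2}$, or its trace if $b>d$. The function $\tau_b$ is monotone and subadditive.

\begin{proposition}[PAC-Bayesian bound for the truncated process]\label{prop:pac}
Let $Z_1,\dots,Z_b$ be independent copies of $Z$, with $\Sigma=\E ZZ^\top$ finite. Fix $N\succ0$ and $\alpha\in(0,1)$, and put $G:=N^{-1}$. With probability at least $1-\alpha$, the following holds for all $v\in\R^d$ and $B>0$:
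\[
\frac1b\ip{v}{(N+S_b)v}\ge\E U-\sqrt{\E U^2}\,\sqrt{\tau_b(G)+\frac{2\log(1/\alpha)}{b}},
\qquad\text{where }U:=\frac{\ip{Z}{v}^2\wedge B}{1+\ip{Z}{GZ}} .
\]
\end{proposition}

\begin{proof}
Let $\pi:=\mathcal N(0,G)$ and $\chi(z):=\ip{z}{Gz}$. Define
\[
\phi(\theta,z):=\sqrt{1+\chi(z)}\;e^{-\ip{\theta}{z}^2/2},\qquad\Phi(\theta):=\E\,\phi(\theta,Z).
\]
By Jensen's inequality, $-\ip{\theta}{\Sigma\theta}/2\le\log\Phi(\theta)\le\log\E\sqrt{1+\chi(Z)}$. So $\log\Phi$ is integrable under every Gaussian measure.

By Fubini's theorem, $\int\prod_{i\le b}(\phi(\theta,Z_i)/\Phi(\theta))\,\pi(d\theta)$ has mean one. It is therefore at most $1/\alpha$ with probability at least $1-\alpha$. We work on this event. By \eqref{eq:DV}, every nondegenerate Gaussian measure $\rho$, even one that depends on the sample, satisfies
\begin{equation}\label{eq:pac1}
-b\int\log\Phi\,d\rho\le\KL(\rho|\pi)+\frac12\int\ip{\theta}{S_b\theta}\,\rho(d\theta)-\frac12\sum_{i\le b}\log(1+\chi(Z_i))+\log\frac1\alpha .
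\end{equation}
Given $v$ and $s>0$, we choose
\[
\rho:=\mathcal N(sv,H),\qquad H:=(N+S_b)^{-1}.
\]

We first bound the right side of \eqref{eq:pac1}. By \eqref{eq:KL} and $\tr((N+S_b)H)=d$, its first two terms add up to
\[
\frac{s^2}2\ip{v}{(N+S_b)v}+\frac12\log\det(I+GS_b).
\]
The determinant equals that of the $b\times b$ positive definite matrix with entries $\Ind{i=j}+\ip{Z_i}{GZ_j}$. By Hadamard's inequality, it is at most $\prod_i(1+\chi(Z_i))$. Hence the right side of \eqref{eq:pac1} is at most
\begin{equation}\label{eq:pac2}
\frac{s^2}2\ip{v}{(N+S_b)v}+\log\frac1\alpha .
\end{equation}

For the left side, put $\chi'(z):=\ip{z}{Hz}\le\chi(z)$. A one-dimensional Gaussian integral gives
\[
\int\phi(\theta,Z)\,\rho(d\theta)=\sqrt{\frac{1+\chi(Z)}{1+\chi'(Z)}}\,\exp\left(-\frac{s^2\ip{Z}{v}^2}{2(1+\chi'(Z))}\right)\le\left(1+\frac{\chi(Z)-\chi'(Z)}2\right)e^{-s^2U/2}.
\]
Since $e^{-u}\le1\wedge(1-u+u^2/2)$ for $u\ge0$, it follows that
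\[
\int\Phi\,d\rho\le1+\frac12\tr(\Sigma(G-H))-\frac{s^2}2\E U+\frac{s^4}8\E U^2 .
\]
The matrix $G-H$ has rank at most $b$ and lies between $0$ and $G$. So $\tr(\Sigma(G-H))\le\tau_b(G)$ for every sample. Using $-\log\Phi\ge1-\Phi$, we find that the left side of \eqref{eq:pac1} is at least
\[
b\left(\frac{s^2}2\E U-\frac{s^4}8\E U^2-\frac{\tau_b(G)}2\right).
\]
Compare this with \eqref{eq:pac2} and divide by $bs^2/2$:
\[
\frac1b\ip{v}{(N+S_b)v}\ge\E U-\frac{s^2}4\E U^2-\frac1{s^2}\left(\tau_b(G)+\frac{2\log(1/\alpha)}b\right).
\]
Taking the supremum over $s>0$ finishes the proof.
\end{proof}

As a warm-up, assume the moment condition of Theorem \ref{thm:matrix} with $p=4$, and let $\Lambda\succ0$. Taking $N=\Lambda$, $b=n$ and $B\to\infty$ gives, with probability at least $1-\alpha$,
\[
\frac{S_n+\Lambda}n\succeq\E\left[\frac{ZZ^\top}{1+\ip{Z}{\Lambda^{-1}Z}}\right]-\kappa^2\sqrt{\tau_n(\Lambda^{-1})+\frac{2\log(1/\alpha)}n}\;\Sigma .
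\]
This is already the desired inequality when $\tau_n(\Lambda^{-1})$ is small. For example, if $\Lambda=\lambda I$ with $\lambda$ of the order of $\tr\Sigma$, it suffices that the effective rank $\tr\Sigma/\|\Sigma\|$ be much larger than $n$. For isotropic vectors with $d$ proportional to $n$, however, $\tau_n(\Lambda^{-1})$ is of constant order. We will therefore apply the proposition to blocks with $b\ll n$, and we need a good matrix $N$ for each block.

\section{Trimming the spectrum and counting directions}\label{sec:count}

In this section and the next we work under a normalized assumption. Section \ref{sec:final} reduces the general case to it.

\begin{assumption}\label{ass:norm}
$Z_1,\dots,Z_n$ are independent copies of $Z\in\R^d$. There are $\delta\in(0,1/8]$ and $Q\ge1$ such that, with $K:=Q\delta$, every unit vector $v$ satisfies
\[
\E\ip{Z}{v}^2\le\frac Kn\qquad\text{and}\qquad\E\left(\ip{Z}{v}^2-\frac Kn\right)_+\le\frac\delta n .
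\]
\end{assumption}

One consequence is that, for a unit vector $v$ and a Borel set $\mathcal A\subset\R^d$,
\begin{equation}\label{eq:rare}
\Pb(Z\in\mathcal A)\le\frac1Q\quad\Longrightarrow\quad\E[\ip{Z}{v}^2\Ind{Z\in\mathcal A}]\le\frac{2\delta}n .
\end{equation}
We define
\[
T:=n\,\E\left[\frac{ZZ^\top}{1+\|Z\|^2}\right],\qquad D:=\frac{(1-\delta)T-3\delta I}n,\qquad M_m:=I+S_m-mD .
\]
Note that $D\preceq(K/n)I$, and that $M_m\succeq I-T$ for $0\le m\le n$. Our aim is to show that $M_n$ is nearly positive semidefinite.

\subsection{Tame matrices}

Call a matrix $A\succeq0$ \emph{tame} if
\[
\Pb_Z\big(\ip{Z}{AZ}>(1+\delta)\|Z\|^2\big)\le\frac1Q .
\]
Define also the truncated, weighted square
\[
\psi_A(v,z):=\frac{\ip{z}{v}^2\wedge(K\|v\|^2/n)}{1+\ip{z}{Az}} .
\]

\begin{lemma}\label{lem:tame}
If $A$ is tame, then $\E_Z\psi_A(v,Z)\ge\ip{v}{Dv}+\delta\|v\|^2/n$ for all $v$.
\end{lemma}

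\begin{proof}
By homogeneity, assume $\|v\|=1$. Outside an event of probability at most $1/Q$, we have $(1+\ip{Z}{AZ})^{-1}\ge(1-\delta)(1+\|Z\|^2)^{-1}$. The numerator of $\psi_A$ is at most $K/n$, so this event costs at most $K/(Qn)=\delta/n$. Removing the truncation costs another $\delta/n$. Thus $\E_Z\psi_A(v,Z)\ge((1-\delta)\ip{v}{Tv}-2\delta)/n$.
\end{proof}

\subsection{The trimmed resolvent}

Fix a level $L\ge2$ and assume $n\ge8QL^2$. We construct subspaces $\R^d=W_0\supset W_1\supset\dots\supset W_n$ such that $M_m\succeq I/L$ on $W_m$, and we put $G_m:=M_m^{[W_m]}$. Thus $G_0=I$.

Suppose $W_{m-1}$ has been constructed. Since $K/n\le1/(2L)$, we have $M_{m-1}-D\succeq I/(2L)$ on $W_{m-1}$. So we may define
\[
A_m:=(M_{m-1}-D)^{[W_{m-1}]},\qquad H_m:=M_m^{[W_{m-1}]},
\]
and $0\preceq H_m\preceq A_m\preceq2LI$. We \emph{discard} the eigenvectors of $H_m$ whose eigenvalues exceed $L$, and let $W_m$ be their orthogonal complement in $W_{m-1}$. Then $M_m\succeq I/L$ on $W_m$, and
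\[
H_m=G_m+\Delta_m,
\]
where $\Delta_m\succeq0$ is the part of the spectral decomposition of $H_m$ that belongs to the discarded eigenvectors. The matrix $A_m$ is a measurable function of $Z_1,\dots,Z_{m-1}$, while $W_m$ and $G_m$ are measurable functions of $Z_1,\dots,Z_m$.

\begin{lemma}[Counting Lemma]\label{lem:count}
Make Assumption \ref{ass:norm}, and let $L\ge2$ and $n\ge8QL^2$. With probability at least $1-Q\exp(-n/(QL)^2)$, for every $m\le n$ the matrix $G_m$ is tame and $\codim(W_m)\le8n/L$.
\end{lemma}

\begin{proof}
For $h\in\R^d$, put $\xi_j(h):=\psi_{A_j}(A_jh,Z_j)$ and $\bar\xi_j(h):=\E_Z\psi_{A_j}(A_jh,Z)$. Parts (i) and (ii) of Lemma \ref{lem:algebra} give
\begin{align}
\ip{h}{A_jh}&\le\ip{h}{G_{j-1}h}+\ip{A_jh}{DA_jh},\label{eq:step1}\\
\ip{h}{G_jh}+\ip{h}{\Delta_jh}&=\ip{h}{A_jh}-\frac{\ip{Z_j}{A_jh}^2}{1+\ip{Z_j}{A_jZ_j}}\le\ip{h}{A_jh}-\xi_j(h).\label{eq:step2}
\end{align}
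Define
\[
V_m(h):=\sum_{j\le m}\left(\bar\xi_j(h)-\xi_j(h)-\frac\delta n\|A_jh\|^2\right).
\]
Summing \eqref{eq:step1} and \eqref{eq:step2} and using Lemma \ref{lem:tame}, we see that
\begin{equation}\label{eq:telescope}
A_1,\dots,A_m\text{ tame}\quad\Longrightarrow\quad\ip{h}{G_mh}+\sum_{j\le m}\ip{h}{\Delta_jh}\le\|h\|^2+V_m(h)\quad\text{for all }h .
\end{equation}

\smallskip\noindent\emph{Step 1: $V_m(h)$ is small for most $h$.}
This step does not use tameness. Fix a unit vector $h$. Given $Z_1,\dots,Z_{j-1}$, the variable $\xi_j(h)$ has mean $\bar\xi_j(h)$ and takes values in $[0,K\|A_jh\|^2/n]$. Moreover $\|A_jh\|\le2L$. For $\lambda:=2\delta n/(KL)^2$, Hoeffding's lemma gives
\[
\log\E\left[e^{\lambda(\bar\xi_j(h)-\xi_j(h))}\,\middle|\,Z_1,\dots,Z_{j-1}\right]\le\frac{\lambda^2K^2\|A_jh\|^4}{8n^2}\le\lambda\,\frac\delta n\|A_jh\|^2 .
\]
So $e^{\lambda V_m(h)}$ is a nonnegative supermartingale that starts at one. By the maximal inequality,
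\[
\Pb\left(\max_{m\le n}V_m(h)>\frac\delta2\right)\le e^{-\lambda\delta/2}=e^{-n/(QL)^2}.
\]
The function $V_m$ is homogeneous of degree two. Hence each fixed $h\in\R^d$ belongs to the random set
\[
\mathcal G:=\left\{h\in\R^d:\ \max_{m\le n}V_m(h)\le\frac\delta2\|h\|^2\right\}
\]
with probability at least $1-e^{-n/(QL)^2}$. By Fubini's theorem and Markov's inequality, with probability at least $1-Qe^{-n/(QL)^2}$ the sample satisfies
\begin{equation}\label{eq:good}
\Pb_Z(Z\notin\mathcal G)\le\frac1Q .
\end{equation}
We fix such a sample for the rest of the proof.

\smallskip\noindent\emph{Step 2: all the matrices are tame.}
Suppose that $A_1,\dots,A_{m-1}$ are tame, which is vacuous for $m=1$. For $h\in\mathcal G$, inequalities \eqref{eq:telescope} and \eqref{eq:step1} give
\[
\ip{h}{A_mh}\le\left(1+\frac\delta2+\frac{4L^2K}n\right)\|h\|^2\le(1+\delta)\|h\|^2,
\]
because $n\ge8QL^2$. By \eqref{eq:good}, $A_m$ is tame. By induction all the $A_m$ are tame, and so are the matrices $G_m\preceq A_m$.

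\smallskip\noindent\emph{Step 3: few directions are discarded.}
Let $u$ be a unit eigenvector discarded at time $j$. Then $\ip{u}{M_ju}<1/L\le1/2$. Since $M_j\succeq I-T$, this forces $\ip{u}{Tu}\ge1/2$. By \eqref{eq:rare} and \eqref{eq:good},
\[
\E_Z\left[\frac{\ip{Z}{u}^2}{1+\|Z\|^2}\Ind{Z\in\mathcal G}\right]\ge\frac{1/2-2\delta}n\ge\frac1{4n}.
\]
The matrix $\sum_{j\le n}\Delta_j$ is a sum of $\codim(W_n)$ terms $\mu uu^\top$, with $u$ as above and $\mu>L$. Applying \eqref{eq:telescope} with $m=n$ and $h=Z\in\mathcal G$, we get
\[
\codim(W_n)\,\frac L{4n}\le\E_Z\left[\frac{\sum_{j\le n}\ip{Z}{\Delta_jZ}}{1+\|Z\|^2}\Ind{Z\in\mathcal G}\right]\le1+\frac\delta2\le2 .
\]
The subspaces are nested, so the same bound holds for every $W_m$.
\end{proof}

\section{Recovering the discarded directions}\label{sec:blocks}

We now combine the two previous sections. The blocks will be short enough for Proposition \ref{prop:pac} to be sharp, yet much longer than the number of discarded directions.

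\begin{proposition}\label{prop:normalized}
There is an absolute constant $C$ such that the following holds. Under Assumption \ref{ass:norm}, if $\alpha\in(0,1)$ and $n\ge CQ^{15}\log(2/\alpha)$, then with probability at least $1-\alpha$,
\[
S_n+(1+6\delta)I\succeq(1-\delta)T .
\]
\end{proposition}

\begin{proof}
Put $J:=\lceil8Q^3\rceil\le9Q^3$ and $L:=64J^2$. For $C$ large enough, $n\ge8QL^2$, so the construction of Section \ref{sec:count} applies. Split $\{1,\dots,n\}$ into $J$ consecutive blocks whose lengths lie in $[n/(2J),2n/J]$. Define
\[
N_m:=M_m+\left(\delta+\frac{2\delta m}n\right)I .
\]
Then $N_n=S_n+(1+6\delta)I-(1-\delta)T$. It therefore suffices to prove that
\begin{equation}\label{eq:induct}
N_m\succeq\frac\delta{2J}\,I
\end{equation}
at the end of every block. This is true for $m=0$.

Consider a block $\{m+1,\dots,m+b\}$. Let $\mathcal B_m$ be the event that \eqref{eq:induct} holds, $G_m$ is tame, and $\codim(W_m)\le8n/L$. This event depends only on $Z_1,\dots,Z_m$. We condition on these observations and assume that $\mathcal B_m$ holds.

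\smallskip\noindent\emph{The prior.}
Write
\[
G:=N_m^{-1}=G^\circ+F,\qquad G^\circ:=N_m^{[W_m]} .
\]
We have $N_m\succeq M_m+\delta I$, and $M_m$ is positive definite on $W_m$. Hence $G^\circ\preceq G_m$ and $G^\circ\preceq I/\delta$. In particular $G^\circ$ is tame. By Lemma \ref{lem:algebra}(iii), \eqref{eq:induct} and $\Sigma\preceq(K/n)I$,
\begin{equation}\label{eq:Fsmall}
\E_Z\ip{Z}{FZ}=\tr(\Sigma F)\le\frac{8n}L\cdot\frac{2J}\delta\cdot\frac Kn=\frac Q{4J}\le\frac1{32Q^2}.
\end{equation}
Consequently,
\[
\tau_b(G)\le\frac{bK}{\delta n}+\tr(\Sigma F)\le\frac{2Q}J+\frac1{32Q^2}\le\frac1{2Q^2}.
\]

\smallskip\noindent\emph{The block.}
Apply Proposition \ref{prop:pac} to $Z_{m+1},\dots,Z_{m+b}$, with $N=N_m$, with $B=K/n$, and with failure probability $e^{-b/(4Q^2)}$. For a unit vector $v$, the variable $U$ in that proposition is $\psi_G(v,Z)\le K/n$. Outside the failure event, every unit vector $v$ thus satisfies
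\[
\frac1b\ip{v}{(N_m+S_{m+b}-S_m)v}\ge\E_Z\psi_G(v,Z)-\frac Kn\cdot\frac1Q=\E_Z\psi_G(v,Z)-\frac\delta n .
\]
By \eqref{eq:elem}, Lemma \ref{lem:tame} and \eqref{eq:Fsmall},
\[
\E_Z\psi_G(v,Z)\ge\E_Z\psi_{G^\circ}(v,Z)-\frac Kn\,\E_Z\ip{Z}{FZ}\ge\ip{v}{Dv}.
\]
Therefore
\[
N_{m+b}=(N_m+S_{m+b}-S_m)-bD+\frac{2\delta b}nI\succeq\frac{\delta b}nI\succeq\frac\delta{2J}I .
\]

\smallskip\noindent\emph{Conclusion.}
For each block, the probability that $\mathcal B_m$ holds and \eqref{eq:induct} fails at time $m+b$ is at most $e^{-n/(8JQ^2)}$. On the event of Lemma \ref{lem:count}, the first failure of \eqref{eq:induct} must be of this kind. So the total probability of failure is at most
\[
Qe^{-n/(QL)^2}+Je^{-n/(8JQ^2)}\le10\,Q^3e^{-cn/Q^{14}} .
\]
This is at most $\alpha$ when $n\ge CQ^{15}\log(2/\alpha)$ and $C$ is large enough.
\end{proof}

\section{Putting everything together}\label{sec:final}

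\subsection{Proof of Theorem \ref{thm:matrix}}\label{sub:proofmatrix}

\begin{proof}
We have $Q\ge\delta^{-2}$. By H\"older's inequality and the definition of $Q$, any random variable $g\in[0,1]$ with $\E g\le1/Q$ satisfies
\begin{equation}\label{eq:holder}
\E[\ip{Z}{v}^2g]\le\kappa^2Q^{-(1-2/p)}\ip{v}{\Sigma v}=\delta^2\ip{v}{\Sigma v}.
\end{equation}

Let $\Lambda':=\Lambda+\delta n\Sigma$. Both sides of the claimed inequality vanish almost surely on the kernel of $\Lambda'$. After restricting to its orthogonal complement, which does not increase $k$, we may assume that $\Lambda'\succ0$.

We check Assumption \ref{ass:norm} for $\widetilde Z:=(\Lambda')^{-1/2}Z$. For a unit vector $v$, we have $\E\ip{\widetilde Z}{v}^2\le1/(\delta n)\le Q\delta/n$. Since $(t-B)_+\le t^{p/2}B^{1-p/2}$ for $t\ge0$, also
\[
\E\left(\ip{\widetilde Z}{v}^2-\frac{Q\delta}n\right)_+\le\kappa^p(\delta n)^{-p/2}\left(\frac{Q\delta}n\right)^{1-p/2}=\frac\delta n .
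\]
Apply Proposition \ref{prop:normalized} to $\widetilde Z$ and return to the original coordinates. With probability at least $1-\alpha$,
\[
S_n+(1+6\delta)\Lambda'\succeq(1-\delta)\,n\,\Sigma',\qquad\text{where }\Sigma':=\E\left[\frac{ZZ^\top}{1+\ip{Z}{(\Lambda')^{-1}Z}}\right]\preceq\Sigma .
\]
Dividing by $1+6\delta$ gives $S_n+\Lambda'\succeq(1-7\delta)n\Sigma'$. Hence
\begin{equation}\label{eq:almost}
\frac{S_n+\Lambda}n\succeq\Sigma'-8\delta\Sigma .
\end{equation}

It remains to compare $(\Lambda')^{-1}$ with $\Lambda^+$. Let $W$ be the range of $\Lambda$, which has codimension $k$. Then $(\Lambda')^{[W]}\preceq\Lambda^{[W]}=\Lambda^+$. By Lemma \ref{lem:algebra}(iii), $(\Lambda')^{-1}\preceq\Lambda^++F$ for some $F\succeq0$ with
\[
\E\ip{Z}{FZ}\le\frac k{\delta n}\le\frac1Q .
\]
Now \eqref{eq:elem}, and \eqref{eq:holder} with $g=1\wedge\ip{Z}{FZ}$, show that
\[
\Sigma'\succeq\E\left[\frac{ZZ^\top}{1+\ip{Z}{\Lambda^+Z}}\right]-\delta^2\Sigma .
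\]
Together with \eqref{eq:almost}, this proves the theorem.
\end{proof}

\subsection{Proof of the main result}\label{sub:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z:=(X,Y)$. Assumption \ref{ass:main} is the moment condition of Theorem \ref{thm:matrix} for the vectors $v=(w,-1)$, and it extends to all $v$ by scaling and continuity. Put $\delta:=\varepsilon^2/100$, so that the two theorems have the same $Q$. Put also $m:=\lceil4/\varepsilon\rceil\le5/\varepsilon$.

For each $t\in\{1/m,\dots,(m-1)/m\}$, apply Theorem \ref{thm:matrix} with failure probability $\alpha/m$ and
\[
\Lambda=\lambda_t(\Pi\oplus0),\qquad\lambda_t:=\frac{tR^2}{1-t}.
\]
This matrix has a kernel of dimension $k+1$. The sample size condition holds because $m\le Q$, so that $k+1+\log(2m/\alpha)\le CQ(k+\log(2/\alpha))$. With probability at least $1-\alpha$, inequality \eqref{eq:weighted} therefore holds for all these $\lambda_t$ and all $w$.

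Fix $w$, and write $a:=\eRisk(w)^{1/2}$ and $r:=R\|\Pi w\|/\sqrt n$. When $\|\Pi X\|\le R$, the denominator in \eqref{eq:weighted} is at most $1/t$. By \eqref{eq:holder} with $g=\Ind{\|\Pi X\|>R}$, the left side of \eqref{eq:weighted} is at least $(t-\delta)\Risk(w)$. Dividing by $t$, we obtain
\begin{equation}\label{eq:grid}
\frac{a^2}t+\frac{r^2}{1-t}\ge\left(1-\frac{10\delta}t\right)\Risk(w)\ge\left(1-\frac\varepsilon2\right)\Risk(w).
\end{equation}

If $a+r=0$, this gives $\Risk(w)=0$ and we are done. Otherwise let $t_*:=a/(a+r)$, and choose $t:=(\lfloor(m-2)t_*\rfloor+1)/m$. This point belongs to our grid, and it satisfies
\[
t\ge\left(1-\frac2m\right)t_*,\qquad1-t\ge\left(1-\frac2m\right)(1-t_*).
\]
So the left side of \eqref{eq:grid} is at most $(a+r)^2/(1-2/m)$. Since $2/m\le\varepsilon/2$, we conclude that $(a+r)^2\ge(1-\varepsilon/2)^2\Risk(w)\ge(1-\varepsilon)\Risk(w)$.
\end{proof}

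\appendix

\section{Two cases of equality}

We consider a sequence of problems indexed by $n$, all satisfying Assumption \ref{ass:main} with the same $p$ and $\kappa$. Limits of random quantities are in probability. If $k/n\to0$ and $\|\Pi X\|/R\to1$, we may apply Theorem \ref{thm:main} with radius $(1+o(1))R$ and with $\varepsilon,\alpha$ tending to zero slowly. This shows that, with probability tending to one,
\begin{equation}\label{eq:asymp}
(1-o(1))\sqrt{\Risk(w)}\le\sqrt{\eRisk(w)}+\frac{R\|\Pi w\|}{\sqrt n}\quad\text{for all }w .
\end{equation}
The way we deduce the next two results from \eqref{eq:asymp} follows the Gaussian arguments of \cite{KZSS,ZKSS}.

\subsection{Benign overfitting}

\begin{corollary}\label{cor:benign}
Let $\Sigma_\Pi:=\E[(\Pi X)(\Pi X)^\top]$ and $R^2:=\tr\Sigma_\Pi$. Assume that
\[
\frac kn\to0,\qquad\frac{n\|\Sigma_\Pi\|}{R^2}\to0,\qquad\frac{\|\Pi X\|}R\to1 .
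\]
Assume also that $\inf_w\Risk(w)=\sigma^2>0$ is fixed, and that there are deterministic vectors $w^\sharp$ with $\Risk(w^\sharp)\to\sigma^2$ and $R\|w^\sharp\|/\sqrt n\to0$. Then for each $s\in[0,1]$ there are radii $B_n=(s\sigma+o(1))\sqrt n/R$ such that any minimizer $\widehat w$ of $\eRisk$ over $\{\|w\|\le B_n\}$ satisfies
\[
\Risk(\widehat w)\to\sigma^2\qquad\text{and}\qquad\eRisk(\widehat w)\to(1-s)^2\sigma^2 .
\]
Moreover, any sequence of predictors with training error tending to zero and norm at most $(1+o(1))\sigma\sqrt n/R$ has risk tending to $\sigma^2$.
\end{corollary}

\begin{proof}
The last assertion is immediate from \eqref{eq:asymp}. For the first, we construct a good competitor.

Put $e_i:=Y_i-\ip{w^\sharp}{X_i}$ and $x_i:=\Pi X_i/R$. The $e_i$ have bounded $p$-th moments, so $\frac1n\sum_ie_i^2\to\sigma^2$. Choose $\eta_n\to0$ with $\eta_n\le1$ such that $\Pb(|\|x_1\|^2-1|>\eta_n)\to0$. Let $\tilde e_i:=e_i$ if $|\|x_i\|^2-1|\le\eta_n$, and $\tilde e_i:=0$ otherwise. Define $u:=R^{-1}\sum_j\tilde e_jx_j$, so that
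\[
\ip{u}{X_i}=\tilde e_i\|x_i\|^2+\Big\langle x_i,\sum_{j\ne i}\tilde e_jx_j\Big\rangle .
\]
By uniform integrability of $e_i^2$, both $\tilde e_i$ and $\tilde e_i\|x_i\|^2$ differ from $e_i$ by $o(1)$ in $L^2$. For the second term, let $\gamma_n:=\|\Sigma_\Pi\|/R^2=o(1/n)$. The Cauchy--Schwarz inequality gives $\|\E\tilde e_1x_1\|^2\le\gamma_n\E e_1^2$. By independence, the second term thus has second moment at most
\[
\gamma_n\,\E\Big\|\sum_{j\ne i}\tilde e_jx_j\Big\|^2\le\gamma_n(2n+n^2\gamma_n)\,\E e_1^2\to0 .
\]
It follows that
\[
\frac1n\sum_i(\ip{u}{X_i}-e_i)^2\to0\qquad\text{and}\qquad\frac{R^2\|u\|^2}n=\frac1n\sum_i\tilde e_i\ip{u}{X_i}\to\sigma^2 .
\]

The vector $w:=w^\sharp+su$ therefore satisfies $R\|w\|/\sqrt n\to s\sigma$ and $\eRisk(w)^{1/2}\to(1-s)\sigma$. Choose $B_n$ of the stated form so that $\|w\|\le B_n$ with probability tending to one. Then \eqref{eq:asymp} gives
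\[
(1-o(1))\sigma\le(1-o(1))\sqrt{\Risk(\widehat w)}\le\sqrt{\eRisk(\widehat w)}+s\sigma+o(1)\le\sigma+o(1),
\]
and both limits follow.
\end{proof}

For $s=1$, the training error vanishes while the risk tends to the optimum. The corollary does not assert that exact interpolators exist, since our assumptions allow repeated feature vectors with different responses.

\subsection{Least squares in the proportional regime}

\begin{corollary}\label{cor:ols}
Let $Y=\ip{w^*}{X}+e$, where $e$ is independent of $X$ and has a fixed law with mean zero, variance $\sigma^2>0$ and a finite fourth moment. Assume that $\Sigma_X:=\E XX^\top$ is invertible, that $d/n\to\gamma\in(0,1)$, and that $\ip{X}{\Sigma_X^{-1}X}/d\to1$. Then the least squares estimator $\widehat w$ satisfies $\Risk(\widehat w)\to\sigma^2/(1-\gamma)$.
\end{corollary}

\begin{proof}
By invariance, assume $w^*=0$ and $\Sigma_X=I$. Then $\Risk(w)=\sigma^2+\|w\|^2$, and \eqref{eq:asymp} holds with $\Pi=I$ and $R^2=d$. On that event the design matrix has rank $d$: otherwise, large multiples of a null vector would contradict \eqref{eq:asymp}, because $\gamma<1$.

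Given a design of full rank, $n\eRisk(\widehat w)$ is the squared norm of a projection of the noise onto a subspace of dimension $n-d$. It has mean $(n-d)\sigma^2$ and variance $O(n)$, so $\eRisk(\widehat w)\to\sigma^2(1-\gamma)$. With $\varrho:=\|\widehat w\|$, inequality \eqref{eq:asymp} becomes
\[
\frac{\sigma\sqrt{1-\gamma}+\varrho\sqrt\gamma}{\sqrt{\sigma^2+\varrho^2}}\ge1-o(1).
\]
By the Cauchy--Schwarz inequality, the left side is at most one, with equality only at $\varrho^2=\sigma^2\gamma/(1-\gamma)$. It tends to $\sqrt\gamma<1$ as $\varrho\to\infty$. Hence $\varrho^2\to\sigma^2\gamma/(1-\gamma)$, which proves the claim.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{APS} Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. \emph{NeurIPS}, 2011.

\bibitem{AZ} P.~Abdalla and N.~Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. \emph{J. Eur. Math. Soc.} 28(4):1809--1847, 2026.

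\bibitem{AC} J.-Y.~Audibert and O.~Catoni. Robust linear least squares regression. \emph{Ann. Statist.} 39, 2011.

\bibitem{BLLT} P.~L.~Bartlett, P.~M.~Long, G.~Lugosi and A.~Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.} 117, 2020.

\bibitem{BSS} J.~Batson, D.~A.~Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{Catoni} O.~Catoni. PAC-Bayesian bounds for the Gram matrix and least squares regression with a random design. Preprint, 2016.

\bibitem{CT} D.~Chafa\"i and K.~Tikhomirov. On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem{CM} C.~Cheng and A.~Montanari. Dimension free ridge regression. \emph{Ann. Statist.} 52, 2024.

\bibitem{CLvdG} G.~Chinot, M.~L\"offler and S.~van de Geer. On the robustness of minimum norm interpolators and regularized empirical risk minimizers. \emph{Ann. Statist.} 50, 2022.

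\bibitem{KZSS} F.~Koehler, L.~Zhou, D.~J.~Sutherland and N.~Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds and benign overfitting. \emph{NeurIPS}, 2021.

\bibitem{LS} G.~Lecu\'e and Z.~Shang. A geometrical viewpoint on the benign overfitting property of the minimum $\ell_2$-norm interpolant estimator and its universality. \emph{Probab. Theory Related Fields}, 2024.

\bibitem{NK} V.~Nagarajan and J.~Z.~Kolter. Uniform convergence may be unable to explain generalization in deep learning. \emph{NeurIPS}, 2019.

\bibitem{Ol} R.~I.~Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem{OR} R.~I.~Oliveira and Z.~F.~Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. \emph{Ann. Statist.} 52, 2024.

\bibitem{ORT} R.~I.~Oliveira, Z.~F.~Rico and P.~Thompson. Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination. arXiv:2609.00675, 2026.

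\bibitem{Shamir} O.~Shamir. The implicit bias of benign overfitting. \emph{COLT}, 2022.

\bibitem{SST} N.~Srebro, K.~Sridharan and A.~Tewari. Smoothness, low noise and fast rates. \emph{NeurIPS}, 2010.

\bibitem{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41, 2013.

\bibitem{Tropp} J.~A.~Tropp. Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix. Preprint, 2025.

\bibitem{TB} A.~Tsigler and P.~L.~Bartlett. Benign overfitting in ridge regression. \emph{J. Mach. Learn. Res.} 24, 2023.

\bibitem{Yaskov} P.~Yaskov. Controlling the least eigenvalue of a random Gram matrix. \emph{Linear Algebra Appl.} 504, 2016.

\bibitem{ZDKS} L.~Zhou, Z.~Dai, F.~Koehler and N.~Srebro. Uniform convergence with square-root Lipschitz loss. \emph{NeurIPS}, 2023.

\bibitem{ZKSSS} L.~Zhou, F.~Koehler, P.~Sur, D.~J.~Sutherland and N.~Srebro. A non-asymptotic Moreau envelope theory for high-dimensional generalized linear models. \emph{NeurIPS}, 2022.

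\bibitem{ZKSS} L.~Zhou, F.~Koehler, D.~J.~Sutherland and N.~Srebro. Optimistic rates: a unifying theory for interpolation learning and regularization in linear regression. \emph{ACM/IMS J. Data Sci.} 1, 2024.

\bibitem{ZSS} L.~Zhou, D.~J.~Sutherland and N.~Srebro. On uniform convergence and low-norm interpolation learning. \emph{NeurIPS}, 2020.

\end{thebibliography}
\end{document}
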